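# The balanced and multiple colored Tverberg theorems follow from the topological Tverberg theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jojić, Panina and Živaljević proved a balanced colored Tverberg theorem by discrete Morse theory, and a multiple colored Tverberg theorem by equivariant degree theory. We deduce both, at full strength, from the statement of the uncolored topological Tverberg theorem. The first takes one explicit map and the pigeonhole principle. The second takes a short lemma and the subtraction of an order statistic. No chessboard complex, connectivity estimate or degree computation is needed.

## 1. Introduction

For a finite set $V$, let $\Delta(V)$ be the simplex of nonnegative vectors in $\mathbb R^V$ with coordinate sum $1$. A nonnegative vector *uses* a vertex if the corresponding coordinate is positive. Its *support* is the set of vertices it uses. We write $|x|$ for the $\ell_1$-norm and $[n]=\{1,\dots,n\}$. If $V$ is colored, a face is *rainbow* when it has at most one vertex of each color.

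Apart from point-set topology, our proofs of the two theorems use only the following classical result.

**Topological Tverberg theorem** ([BSS], [Ö], [V]). *Let $r\ge2$ be a prime power, let $D\ge1$, and let $V$ have $(r-1)(D+1)+1$ elements. For every continuous $F:\Delta(V)\to\mathbb R^D$ there are points $x_1,\dots,x_r$ with pairwise disjoint supports and $F(x_1)=\dots=F(x_r)$.*

### The two theorems

The paper [JPŽ1] has two main results, and we prove both.

**Theorem A** (balanced colored Tverberg theorem, [JPŽ1, Theorem 1.7]). *Let $r\ge2$ be a prime power and let $d\ge1$. Define integers $k,s$ by*
$$r(k-1)+s=(r-1)d,\qquad 0<s\le r. \tag{1}$$
*Let $V=C_1\sqcup\dots\sqcup C_{k+1}$, where each color class has $2r-1$ vertices. For every continuous $f:\Delta(V)\to\mathbb R^d$ there are pairwise disjoint rainbow faces $\sigma_1,\dots,\sigma_r$ with $f(\sigma_1)\cap\dots\cap f(\sigma_r)\ne\emptyset$ and*
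$$\dim\sigma_i\le k\ \text{ for } i\le s,\qquad \dim\sigma_i\le k-1\ \text{ for } i>s. \tag{2}$$

**Theorem B** (multiple colored Tverberg theorem). *Let $r\ge2$ be a prime power and let $d\ge1$. Consider the joins*
$$L=[r-1]^{*(d+1)}*[1],\qquad K=[2]^{*(d+1)}*[1].$$
*Let $\alpha:L\to K$ be the simplicial map induced by any maps $\alpha_0,\dots,\alpha_d:[r-1]\to[2]$. For every continuous $g:K\to\mathbb R^d$ there are $r$ pairwise disjoint faces of $L$ whose images under $g\circ\alpha$ have a common point.*

Theorem 1.3 of [JPŽ1] is the case $r=4$, $d=2$ with surjective $\alpha_j$. There $L=K_{3,3,3,1}$ and $K=K_{2,2,2,1}$. The general statement also follows from [JPŽ2, Theorem 1.3] by merging vertices.

### Previous proofs

The original proof of Theorem A builds a discrete Morse matching in $r(k+1)$ stages, to show that a configuration space is highly connected. It then applies Volovikov's Borsuk–Ulam type theorem.

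The simplest earlier proof that I know is contained in the work of Mauri, de Mattos and dos Santos. Their result [MMS, Theorem 5.1] bounds the number of faces that use each color, and the bounds $(r,\dots,r,s)$ give Theorem A. They use the connectivity theorem for chessboard complexes [BLVŽ], the connectivity of skeleta and joins, and Volovikov's index. Like them, we obtain (2) by limiting the use of one color.

For $s=r$, Blagojević, Frick and Ziegler [BFZ1] deduced Theorem A from the topological Tverberg theorem. Their *constraint method*, also found by Gromov [G], appends extra coordinates to $f$. It forces all $r$ faces into one subcomplex, and so it does not directly give the unequal bounds (2).

Jojić, Vrećica and Živaljević discuss this obstacle in [JVŽ, Section 6] for the uncolored analogue of Theorem A, which they proved by shellability. Blagojević, Frick and Sadovek [BFS, Section 8] recently simplified that proof by lifting the constraint method to the configuration space.

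The proofs of the multiple theorem in [JPŽ1] and [JPŽ2] first analyze a multiple chessboard complex and its group action, as a Bier sphere or as a pseudomanifold. They then apply the Eilenberg–Krasnoselskii comparison theorem for degrees of equivariant maps under non-free actions.

### What is new

The statements are known. The contribution is the proofs.

* For Theorem A we add $s$ auxiliary vertices, called *tickets*. Two explicit constraints force every face that uses the last color to hold a ticket. This removes the obstacle just described, and with it the chessboard connectivity theorem and all group actions.
* For Theorem B, subtracting an order statistic produces the required multiplicities. An elementary lemma shows that the topological Tverberg theorem allows such a symmetric function of all $r$ points to enter the test map.

The theorem we cite says nothing about colors, face dimensions or multiplicities. All of these are handled below. Section 4 gives two by-products, which are not needed for Theorems A and B.

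## 2. Proof of Theorem A

Equation (1) says that $rk+s=(r-1)(d+1)+1$. For a nonnegative vector $u$ put
$$\rho(u)=\sum_{a<b}u_au_b .$$
Thus $\rho(u)=0$ exactly when $u$ uses at most one vertex.

Suppose first that $s<r$. Extend $f$ continuously to $\mathbb R^V$ by composing it with the nearest-point projection onto $\Delta(V)$. Discard one vertex of $C_{k+1}$, whose coordinate will always be $0$, and number the others $1,\dots,2r-2$. Add $s$ new vertices, the tickets. The number of vertices is now
$$k(2r-1)+(2r-2)+s=(r-1)(d+k+3)+1 .$$

Write a point of the new simplex as $x=(y,u,w)$. Here $y=(y^1,\dots,y^k)$ holds the coordinates of the first $k$ colors, $u$ those of the last color, and $w$ those of the tickets. Define
$$c(x)=|u|-|w|,\qquad h(x)=\rho(u)+\sum_{a=1}^{2r-2}a\cdot\min\{u_a,\,c(x)\},$$
$$F(x)=\bigl(f(y,2u),\ \rho(y^1),\dots,\rho(y^k),\ c(x),\ h(x)\bigr)\in\mathbb R^{d+k+2}.$$

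The map $F$ is continuous. The topological Tverberg theorem gives points $x_i=(y_i,u_i,w_i)$, $i\in[r]$, with pairwise disjoint supports and the same value of $F$. Write $c$ and $h$ for the common values of the last two coordinates.

**Step 1: each $x_i$ uses at most one vertex of $C_j$, for $j\le k$.** Since $C_j$ has fewer than $2r$ vertices, some $x_i$ uses at most one of them. So the common value of $\rho(y_i^j)$ is $0$.

**Step 2: $c=0$.** There are fewer than $r$ tickets, so some $w_i$ is zero. Hence $c\ge0$.

Suppose that $c>0$. Then $|u_i|\ge c>0$ for every $i$. The supports of the $u_i$ are therefore $r$ disjoint nonempty subsets of $[2r-2]$. At least two of them are singletons, say $\{a\}$ and $\{b\}$ with $a\ne b$. In each of these two vectors the only nonzero coordinate is at least $c$. Evaluating $h$ at the two points gives $h=ac$ and $h=bc$, a contradiction.

**Step 3: conclusion.** Since $c=0$, we have $h=\rho(u_i)$ and $|u_i|=|w_i|$ for every $i$. The first equality shows, as in Step 1, that each $u_i$ uses at most one vertex. The second shows that $u_i\ne0$ only if $x_i$ uses a ticket. This happens for at most $s$ indices $i$.

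The second equality also gives $|y_i|+2|u_i|=1$. So the points $p_i=(y_i,2u_i)$ lie in $\Delta(V)$, and $f(p_1)=\dots=f(p_r)$. Their supports span pairwise disjoint rainbow faces. At most $s$ of these faces use the last color, and each of the others has at most $k$ vertices. After reordering, (2) holds.

If $s=r$, no tickets are needed, and the argument is that of [BFZ1]. The set $V$ has $(k+1)(2r-1)=(r-1)(d+k+2)+1$ elements. Apply the topological Tverberg theorem to $\bigl(f,\rho(y^1),\dots,\rho(y^{k+1})\bigr)$, where $y^j$ holds the coordinates of $C_j$. Step 1 applies to all $k+1$ colors. The faces are therefore rainbow and have dimension at most $k$. ∎

## 3. Proof of Theorem B

### A lemma

Let $D\ge1$ and $n=(r-1)D+1$. Let $X$ be the compact set of all tuples $x=(x_1,\dots,x_r)$ of vectors in $[0,1]^n$ with pairwise disjoint supports. Zero vectors are allowed. Call maps $\Phi_1,\dots,\Phi_r:X\to\mathbb R^D$ *equivariant* if
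$$\Phi_i(x_{\pi(1)},\dots,x_{\pi(r)})=\Phi_{\pi(i)}(x)$$
for all $x$, all $i$ and all permutations $\pi$.

**Lemma.** *If $r$ is a prime power and $\Phi_1,\dots,\Phi_r$ are continuous and equivariant, then $\Phi_1(x)=\dots=\Phi_r(x)$ for some nonzero $x\in X$.*

This is a form of the standard Borsuk–Ulam type statement used to prove the topological Tverberg theorem [Ö, V], so a reader who knows it may skip the proof. We show that, conversely, it follows from that theorem. The idea is that $r-1$ new vertices and one new coordinate compute a maximum over all $r$ points.

*Proof.* For $x\in X$ define an $n\times n$ matrix by
$$M(x)_{ab}=\max_i\,x_{ia}x_{ib}.$$
Its diagonal records the weight of each vertex. Its entry $M(x)_{ab}$ is positive exactly when $a$ and $b$ lie in the same support. So $M(x)$ determines $x_1,\dots,x_r$ up to order.

By equivariance, $\Phi_1$ is therefore constant on the fibers of $x\mapsto(x_1,M(x))$. Since $X$ is compact, this is a quotient map onto a closed subset of $\mathbb R^n\times\mathbb R^{n\times n}$. By Tietze's extension theorem there is a continuous $\varphi:\mathbb R^n\times\mathbb R^{n\times n}\to\mathbb R^D$ with $\Phi_1(x)=\varphi(x_1,M(x))$. Equivariance gives
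$$\Phi_i(x)=\varphi(x_i,M(x))\quad\text{for all } i. \tag{3}$$

Enlarge $[n]$ by disjoint sets $Z_0$ and $Z_{ab}$, for $(a,b)\in[n]^2$, each consisting of $r-1$ new vertices. There are now $(r-1)(n^2+D+1)+1$ vertices. For a point $\xi$ of the resulting simplex, let $v$ be its restriction to $[n]$, and let $z_{ab}$ be its total weight on $Z_{ab}$. Put
$$H(\xi)_{ab}=v_av_b+z_{ab},\qquad F(\xi)=\bigl(H(\xi),\ \varphi(v,H(\xi))\bigr)\in\mathbb R^{n^2+D}.$$

The topological Tverberg theorem gives $\xi_1,\dots,\xi_r$ with disjoint supports and the same value of $F$. Their restrictions to $[n]$ form a tuple $x\in X$. Let $H$ be the common value of $H(\xi_i)$.

We have $H_{ab}\ge x_{ia}x_{ib}$ for every $i$. Equality holds for some $i$, because some $\xi_i$ uses no vertex of $Z_{ab}$. Hence $H=M(x)$, and (3) gives $\Phi_1(x)=\dots=\Phi_r(x)$.

If $x$ were zero, then $H$ would be zero, and all $r$ points $\xi_i$ would be supported in $Z_0$. This is impossible, since $Z_0$ has only $r-1$ vertices. ∎

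### Deduction of Theorem B

For $0\le j\le d$, let $a_j,b_j$ be the two vertices of $K$ of color $j$. Let $m_j$ be the number of preimages of $a_j$ under $\alpha$. Then $b_j$ has $r-1-m_j$ preimages. Realize $K$ as the upper half of the boundary of a cross-polytope,
$$K=\{z=(z^0,\dots,z^{d+1}):\ |z|=1,\ z^{d+1}\ge0\},$$
with $a_j=e_j$, $b_j=-e_j$, and last vertex $e_{d+1}$. On the half-space $z^{d+1}\ge0$ define
$$G(z)=\bigl(|z|,\ |z|\,g(z/|z|)\bigr)\in\mathbb R^{d+1},\qquad G(0)=0.$$
The map $G$ is continuous because $g$ is bounded.

Take $D=d+1$, so that $n=(r-1)(d+1)+1$. Split $[n-1]$ into blocks $B_0,\dots,B_d$ of size $r-1$. For $x\in X$, let $t_{ij}$ be the total weight of $x_i$ on $B_j$. Let $\mu_j$ be the $(m_j+1)$-st largest of $t_{1j},\dots,t_{rj}$, counted with multiplicity. Put
$$z_i=(t_{i0}-\mu_0,\ \dots,\ t_{id}-\mu_d,\ x_{in}),\qquad \Phi_i(x)=G(z_i).$$
Each $\mu_j$ is a continuous symmetric function of $x_1,\dots,x_r$, so the $\Phi_i$ are continuous and equivariant. The Lemma gives $x\ne0$ with $G(z_1)=\dots=G(z_r)$. In particular, all $z_i$ have the same norm.

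Suppose that this norm is zero. Then $x_{in}=0$ and $t_{ij}=\mu_j$ for all $i,j$. For each $j$, some $x_i$ uses no vertex of $B_j$, so $\mu_j=0$. This forces $x=0$, a contradiction.

So the points $q_i=z_i/|z_i|$ lie in $K$, and $g(q_1)=\dots=g(q_r)$. Let $\tau_i$ be the smallest face of $K$ that contains $q_i$.

By the choice of $\mu_j$, at most $m_j$ of the numbers $t_{ij}-\mu_j$ are positive, and at most $r-1-m_j$ are negative. Also, at most one $x_{in}$ is positive. Hence each vertex of $K$ occurs among the $\tau_i$ no more often than it has preimages in $L$.

Assign different preimages to different occurrences. This gives pairwise disjoint faces $\sigma_i$ of $L$ with $\alpha(\sigma_i)=\tau_i$. Every set $g(\alpha(\sigma_i))$ contains $g(q_1)$. ∎

## 4. Two by-products

### The uncolored balanced theorem

Tickets also give the theorem of Jojić, Vrećica and Živaljević directly from the topological Tverberg theorem. We state its extremal case, which implies the others.

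**Theorem C** ([JVŽ, Theorem 1.2]). *Let $r,d,k,s$ be as in Theorem A, and let $n=(r-1)(d+2)+1$. For every continuous $f:\Delta([n])\to\mathbb R^d$ there are $r$ pairwise disjoint faces that satisfy (2) and whose images have a common point.*

*Proof.* By (1), $n=r(k+1)+s-1$. Write $u_{(j)}$ for the $j$-th largest coordinate of $u\in\mathbb R^n$.

If $s=r$, apply the topological Tverberg theorem to $(f(u),u_{(k+2)})$, as in [BFZ1]. Some point uses at most $k+1$ vertices, and so all of them do.

Now let $s<r$, and extend $f$ to $\mathbb R^n$. Add $s$ tickets, with coordinates $w$, and $r-1-s$ further vertices, with coordinates $z$. There are now $(r-1)(d+3)+1$ vertices. Apply the topological Tverberg theorem to $\bigl(f(u/\max\{|u|,\tfrac12\}),\,c,\,h\bigr)$, where
$$c=u_{(k+1)}-|w|,\qquad h=u_{(k+2)}+|z|+\sum_{a=1}^n2^a\min\{u_a,c\}.$$
Call the resulting points $(u_i,w_i,z_i)$. As before, the common value $c$ is nonnegative.

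Suppose that $c>0$. Every $u_i$ uses at least $k+1$ vertices, so at most $s-1$ of them use more. At most $r-1-s$ points have $z_i\ne0$. So at least two points have $z_i=0$ and use exactly $k+1$ vertices of $[n]$. At these points $h=c\sum_{a\in\operatorname{supp}u_i}2^a$. The two sums differ, a contradiction. Hence $c=0$.

Some point uses none of the $r-1$ new vertices. There $u_{(k+1)}=0$, so $h=0$. Thus every $z_i$ is zero, and every $u_i$ uses at most $k+1$ vertices. Since $c=0$, it can use $k+1$ vertices only if $w_i\ne0$, which happens at most $s$ times. Finally, $|w_i|\le|u_i|$ gives $|u_i|\ge\frac12$. So the points $u_i/|u_i|$ have the same image under $f$, and their supports span the required faces. ∎

### Counterexamples without the Whitney trick

The proof of the Lemma uses the prime power hypothesis only to invoke the topological Tverberg theorem. It can therefore be read in reverse.

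Let $r$ not be a prime power, let $d\ge2$, and let $n=(r-1)(d+1)+1$. Consider the space of $r$-tuples of points of $\Delta([n])$ with disjoint supports. Özaydin [Ö] proved that this space admits continuous equivariant maps $\Psi_1,\dots,\Psi_r$ to $\mathbb R^d$ that are nowhere all equal. With $D=d+1$, define on $X$
$$\Phi_i(x)=\Bigl(|x_i|,\ \bigl(\min_j|x_j|\bigr)\,\Psi_i\bigl(x_1/|x_1|,\dots,x_r/|x_r|\bigr)\Bigr),$$
where the second entry is $0$ if some $x_j=0$.

These maps are continuous and equivariant, and they are all equal only at $x=0$. So the map $F$ built from them in the proof of the Lemma never takes the same value at $r$ points with disjoint supports. It is a counterexample to the topological Tverberg conjecture in dimension $n^2+d+1$.

Counterexamples in much lower dimension are due to Frick and to Blagojević, Frick and Ziegler [BFZ2]. They combine Özaydin's theorem with the $r$-fold Whitney trick of Mabillard and Wagner [MW]. The argument above shows that, if the dimension does not matter, Özaydin's theorem alone suffices.

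## References

[BSS] I. Bárány, S. B. Shlosman, A. Szűcs, *On a topological generalization of a theorem of Tverberg*, J. London Math. Soc. 23 (1981), 158–164.

[BLVŽ] A. Björner, L. Lovász, S. Vrećica, R. Živaljević, *Chessboard complexes and matching complexes*, J. London Math. Soc. 49 (1994), 25–39.

[BFS] P. Blagojević, F. Frick, N. Sadovek, *The Admissible-Prescribable conjecture*, arXiv:2612.02152 (2026).

[BFZ1] P. Blagojević, F. Frick, G. M. Ziegler, *Tverberg plus constraints*, Bull. London Math. Soc. 46 (2014), 953–967; arXiv:1401.0690.

[BFZ2] P. Blagojević, F. Frick, G. M. Ziegler, *Barycenters of polytope skeleta and counterexamples to the topological Tverberg conjecture, via constraints*, J. Eur. Math. Soc. 21 (2019); arXiv:1510.07984.

[G] M. Gromov, *Singularities, expanders and topology of maps. Part 2*, Geom. Funct. Anal. 20 (2010), 416–526.

[JPŽ1] D. Jojić, G. Panina, R. Živaljević, *Colored Tverberg problem, extensions and new results*, arXiv:2002.09186; published in Izv. Math. 86 (2022). Theorem numbers refer to the arXiv version.

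[JPŽ2] D. Jojić, G. Panina, R. Živaljević, *Optimal colored Tverberg theorems for prime powers*, Homology Homotopy Appl. 24 (2022); arXiv:2005.11913.

[JVŽ] D. Jojić, S. Vrećica, R. Živaljević, *Symmetric multiple chessboard complexes and a new theorem of Tverberg type*, J. Algebraic Combin. 46 (2017); arXiv:1502.05290.

[MW] I. Mabillard, U. Wagner, *Eliminating higher-multiplicity intersections, I. A Whitney trick for Tverberg-type problems*, arXiv:1508.02349.

[MMS] L. V. Mauri, D. de Mattos, E. L. dos Santos, *Colored Tverberg theorem with new constraints on the faces*, arXiv:2210.07804.

[Ö] M. Özaydin, *Equivariant maps for the symmetric group*, preprint, University of Wisconsin–Madison, 1987.

[V] A. Yu. Volovikov, *On a topological generalization of the Tverberg theorem*, Math. Notes 59 (1996), 324–326.
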